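\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Local obstructions to the unit equation]{Norm congruences account for all local obstructions to the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the completions of a number field $K$ at finitely many places force the unit equation to have no solutions in $K$. In unit rank at least two, the answer is given by a pair of norm congruences to an explicit modulus. Triantafillou's theorem on fields where $3$ splits completely is a special case, and so is the criterion of Freitas, Kraus and Siksek for a totally ramified prime. We list all obstructions at $3$, allowing arbitrary ramification. In degree at least $4$ we also list all obstructions coming from the signature and unramified primes. For example, a field with exactly one real place in which $3$ splits completely has no exceptional units, whatever its degree.
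\end{abstract}

\maketitle

Let $K$ be a number field of degree $d$ and signature $(r_1,r_2)$. An \emph{exceptional unit} of $K$ is an element $x$ such that $x$ and $1-x$ both lie in $\cO_K^\times$, so that $(x,1-x)$ solves the \emph{unit equation}. The set $E_K$ of exceptional units is finite by Siegel \cite{siegel}, and Evertse \cite{evertse} bounded its size in terms of $d$. The book \cite{EG} describes many applications. This paper is about conditions that force $E_K$ to be empty.

Much is known for small fields. Nagell determined the fields of unit rank at most one that have an exceptional unit, and showed that the totally real cubic ones form two explicit families \cite{nagell}; see also \cite{ennola}. Lu \cite{lu} has settled the conjectures of Nagell and Niklasch on the number of exceptional units in unit rank two. Khawaja and Siksek \cite{KS} proved that $E_K=\emptyset$ for $100\%$ of cubic fields.

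In arbitrary degree there are a few local criteria. Trivially, $E_K=\emptyset$ if $K$ has a prime with residue field $\F_2$. Triantafillou \cite{triantafillou} proved that $E_K=\emptyset$ if $3$ splits completely and $3\nmid d$. Freitas, Kraus and Siksek \cite[Theorem~4]{FKS} proved the same if some $p\ge5$ with $\gcd(d,(p-1)/2)=1$ is totally ramified, and used a similar congruence to study cyclic fields \cite{FKScyclic}. They remark in \cite{FKS} that they do not expect a common generalization of these two theorems.

We give a common generalization and prove its converse. A \emph{local condition} of degree $d$ consists of a signature $(r_1,r_2)$ with $r_1+2r_2=d$, a finite set $S$ of primes, and an \'etale $\Q_p$-algebra $A_p$ of degree $d$ for each $p\in S$. A field $K$ \emph{satisfies} it if $K$ has that signature and $K\otimes\Q_p\cong A_p$ for $p\in S$. By weak approximation, every local condition with $d\geq 2$ is satisfied by infinitely many fields. For an \'etale $\Q_p$-algebra $A$, write $\cO_A$ for its maximal order, $\Nm$ for the norm to $\Q_p$, and $e(A)$ for the least common multiple of the ramification indices of its field factors.

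\begin{theorem}\label{thm:main}
Fix a local condition with $r_1+r_2\ge3$. Some field satisfying it has an exceptional unit if and only if there is a sign $\eps\in\{\pm1\}$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $p\in S$ there is an $x\in\cO_{A_p}$ with
\[
\Nm(-x)\equiv\Nm(x-1)\equiv\eps \pmod{p^2e(A_p)\Z_p};
\]
\item if $r_1\le1$, then $\eps=(-1)^{r_1}$;
\item if $d=3$ and $\eps=1$, then every $A_p$ has square discriminant.
\end{enumerate}
When such a sign exists, infinitely many fields satisfying the condition are generated by an exceptional unit. For $d\ge4$ they can be chosen with Galois group $S_d$.
\end{theorem}

At the prime $3$ we can solve the congruences completely. Let $L/\Q_3$ be a finite extension with uniformizer $\pi$ and residue degree $f$. For $q\in\{3,9\}$, let $c_q(L)$ be the least $c\ge1$ with $\Nm(1+\pi^c\cO_L)\subseteq1+3q\Z_3$. Define a subset of $\F_3$ by
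\[
T_q(L)=\begin{cases}
\{0\}&\text{if $c_q(L)=1$, or if $c_q(L)=2$ and $f=1$,}\\
\{0,\ (\Nm(1-\pi^2)-1)/q\}&\text{if $c_q(L)=3$ and $f=1$,}\\
\F_3&\text{otherwise.}
\end{cases}
\]
We define $T_9(L)$ only when $c_3(L)=1$. Such an $L$ is wildly ramified, by \eqref{eq:norms} below. Call the following $\Q_3$-algebras $B$ \emph{special}, and attach to each a set $T(B)\subset\F_3$:
\begin{itemize}
\item cubic algebras whose discriminant has odd valuation, with $T(B)=\{0\}$;
\item cubic algebras whose discriminant is minus a square, with $T(B)=\{0,-1\}$;
\item totally ramified sextic fields that contain $\sqrt3$ and whose discriminant has valuation $11$, with $T(B)=\{0,1\}$.
\end{itemize}

\begin{theorem}\label{thm:three}
Let $A$ be an \'etale $\Q_3$-algebra of any degree $d\geq 1$. Write $A=B\times C$, where $C$ is the product of the field factors $L$ with $c_3(L)=1$. Then $E_K=\emptyset$ for every number field $K$ with $K\otimes\Q_3\cong A$ if and only if one of the following holds:
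\begin{enumerate}[label=\textup{(\alph*)}]
\item $d\notin\sum_{L}T_3(L)$ in $\F_3$, where $L$ runs over the factors of $A$;
\item $B$ is special and ramified, and $d/3\notin T(B)+\sum_{L}T_9(L)$ in $\F_3$, where $L$ runs over the factors of $C$.
\end{enumerate}
\end{theorem}

Without ramification the list is short, even when all primes and the signature are taken into account. We write $\Q_9$ for the unramified quadratic extension of $\Q_3$.

\begin{theorem}\label{thm:unram}
Fix a local condition with $d\ge4$ and $r_1+r_2\ge3$ in which every $A_p$ is unramified. Then $E_K=\emptyset$ for every $K$ satisfying it if and only if one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $2\in S$ and $A_2$ has a factor $\Q_2$;
\item $3\in S$ and $A_3=\Q_3^d$, and either $3\nmid d$ or $r_1=1$;
\item $3\in S$ and $A_3=\Q_3^{d-2}\times\Q_9$, with $3\nmid d$ and $r_1=0$.
\end{enumerate}
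\end{theorem}

\begin{remark}
Since $T_3(\Q_3)=\{0\}$, Triantafillou's theorem is the case $A=\Q_3^d$ of Theorem~\ref{thm:three}(a). We also have $T_3(L)=\{0\}$ if $L$ is a cubic field whose discriminant has valuation at least $4$, by \eqref{eq:diff} below, or a totally ramified field containing $\zeta_9+\zeta_9^{-1}$. So his theorem remains true when any number of these fields occur among the completions above $3$.

For $\eta=\pm1$ we have $T_3(\Q_3(\sqrt{3\eta}))=\{0,\eta\}$. Hence $E_K=\emptyset$ if all primes above $3$ have residue degree one, $3$ divides the discriminant $\Delta_K$ exactly once, and $\Delta_K/3\equiv-d\pmod3$. The criterion of \cite{FKS} is a case of Theorem~\ref{thm:main} in which (i) already fails modulo $p$.
\end{remark}

\begin{remark}
There is an obstruction at $3$ alone in degree $d$ exactly when $9\nmid d$. For $d\equiv3,6\pmod9$, take $B=\Q_3(\sqrt[3]3)$ or $\Q_3(\sqrt[6]3)$, and let $C$ be a product of copies of $\Q_3(\zeta_{27}+\zeta_{27}^{-1})$. Conversely, if a factor $L$ of $C$ has degree not divisible by $9$, the norm of $4\in1+\pi^3\cO_L$ shows that $T_9(L)=\F_3$. So (b) implies $9\nmid d$.

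The example $\Q_3(\sqrt[6]3)$ also shows that the factor $e(A_p)$ cannot be dropped from (i), because $x=1/2$ solves the congruences modulo $9$ with $\eps=1$.
\end{remark}

\begin{remark}
The signatures omitted from Theorem~\ref{thm:main} are those covered by Nagell's classification. The hypothesis $r_1+r_2\ge3$ cannot be removed: only two complex cubic fields have exceptional units. Note also that the theorem concerns the family of all fields satisfying a local condition. When a sign $\eps$ exists, it does not decide whether a given member has an exceptional unit.
\end{remark}

We turn to the proofs. Let $A$ be an \'etale $\Q_p$-algebra of degree $d$, and consider
\begin{equation}\label{eq:main}
\Nm(-x)=\Nm(x-1)=\eps,\qquad x\in\cO_A.
\end{equation}
A solution is \emph{non-scalar} if it lies outside the diagonal $\Q_p$. Most of the work is to turn a solution modulo $p^2e(A)$ into a non-scalar exact solution. Hensel's lemma does not suffice, since the equations can be singular at every point modulo $p$.

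A \emph{disc} is a residue class modulo the Jacobson radical of $\cO_A$ on which $x(1-x)$ is a unit. It is \emph{scalar} if it meets $\Z_p$. A disc $D$ is a product of discs $D_L$ in the field factors $L$ of $A$, and both norms in \eqref{eq:main} are constant modulo $p$ on it. For a field $L$ we write $\fm$ for the maximal ideal, $k$ for the residue field, $v$ for the valuation with $v(L^\times)=\Z$, $e$ for the ramification index, and $U^m=1+\fm^m$. Taking norms of elements of the maximal unramified subfield gives
\begin{equation}\label{eq:norms}
\Nm(U^{me})\supseteq1+p^me\Z_p\qquad\text{if }p^m>2.
\end{equation}

\begin{lemma}\label{lem:free}
Suppose that $x_0\in\cO_L$ has residue outside $\F_p$, and that $H=\Nm(U^m)$ is procyclic, where $m\geq 1$. Then $x\mapsto(\Nm x,\Nm(1-x))$ maps $x_0+\fm^m$ onto a coset of $H\times H$.
\end{lemma}

\begin{proof}
For $n\ge m$ the group $\Nm(U^n)/\Nm(U^{n+1})$ has order $1$ or $p$. In the second case, the norm induces on $U^n/U^{n+1}\cong k$ a linear form $h\mapsto\Tr_{k/\F_p}(\gamma h)$ with $\gamma\ne0$. Adding $h\pi^n$ to $x$ changes the two norms by $\Tr_{k/\F_p}(\gamma h/x_0)$ and $\Tr_{k/\F_p}(\gamma h/(x_0-1))$. These forms are independent because the residue of $x_0$ is not in $\F_p$. The lemma follows by successive approximation.
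\end{proof}

Now let $p$ be odd. For a unit $u$ put $\chi(u)=\log\Nm(u)/\log(1+p)\in\Z_p$, where $\log$ vanishes on roots of unity. On a disc where \eqref{eq:main} holds modulo $p$, it is equivalent to $\chi(x)=\chi(1-x)=0$. It holds modulo $p^{m+1}$ exactly when these equations hold modulo $p^m$.

For a field $L$, the groups $I_m=\chi(U^m)$ form a decreasing sequence of nonzero ideals of $\Z_p$ with zero intersection, and $\chi(\cO_L^\times)=I_1$. Call $b\geq 1$ a \emph{jump} if $I_{b+1}\ne I_b$. Since $(U^b)^p\subseteq U^{\min(pb,b+e)}$, we have $I_{b+1}=pI_b$ at a jump, and
\begin{equation}\label{eq:jumps}
b'\ge\min(pb,b+e)\qquad\text{for any two jumps }b<b'.
\end{equation}
By \eqref{eq:norms} we have $e\in I_e$. Also $I_{e+1}\subseteq p\Z_p$. So a tamely ramified field has $I_1=\Z_p$ and first jump $e$.

On the scalar disc containing $a\in\Z_p$, write $x=a+2a(1-a)z$ with $z$ in the radical. For $p=3$ there is one scalar disc, and we always take $a=1/2$. Define power series over $\Z_p$ by
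\begin{align*}
P(z)&=(1+2(1-a)z)(1-2az)^{-1}=1+2z+\cdots,\\
Q(z)&=(1+2(1-a)z)^{2a}(1-2az)^{2(1-a)}=1+\kappa z^2+\cdots,
\end{align*}
where $\kappa=-4a(1-a)$ is a unit. Put
\[
F(z)=(F_1(z),F_2(z))=\bigl(\chi(P(z)),\chi(Q(z))\bigr).
\]
This is a sum over the factors of $A$. It differs from $(\chi(x),\chi(1-x))$ by an affine automorphism of $\Z_p^2$, so our equations become $F(z)=\theta$ for a constant $\theta=(\theta_1,\theta_2)$. The next lemma replaces Hensel's lemma on scalar discs.

\begin{lemma}\label{lem:ball}
Let $z_0\in L$ have valuation $j$ with $1\le j<e$. Then
\[
F(z_0+\fm^{j+1})=F(z_0)+I_{j+1}\times I_{2j+1}.
\]
In particular, if the first jump is at least $3$, then $F$ maps the set of uniformizers onto $I_1\times I_1$.
\end{lemma}

\begin{proof}
Let $z\in z_0+\fm^{j+1}$ and $h\in\fm^m$ with $m>j$. Then
\[
\frac{P(z+h)}{P(z)}\equiv1+2h\pmod{\fm^{m+1}},\qquad
\frac{Q(z+h)}{Q(z)}\equiv1+2\kappa z_0h\pmod{\fm^{m+j+1}}.
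\]
So $F(z+h)-F(z)\in I_m\times I_{m+j}$. By choosing $h$ we can prescribe either its first coordinate modulo $I_{m+1}$ or its second modulo $I_{m+j+1}$. Since $m+j<\min(pm,m+e)$, at most one of $m$ and $m+j$ is a jump. Hence an error in $I_m\times I_{m+j}$ can be reduced to an error in $I_{m+1}\times I_{m+j+1}$, and we conclude by successive approximation. For the last statement, note that $L$ is ramified and take $j=1$.
\end{proof}

The balls in Lemmas~\ref{lem:free} and~\ref{lem:ball} do not meet $\Q_p$, so the solutions they produce are non-scalar.

\begin{proposition}\label{prop:lift}
Let $p$ be odd, $d\ge3$ and $(d,\eps)\ne(3,1)$. If $p=3$, assume that $A$ is tame. Then every disc containing a solution of \eqref{eq:main} modulo $p^2e(A)$ contains a non-scalar solution.
\end{proposition}

\begin{proof}
Let $x\in D$ be the given solution of the congruences.

\emph{Suppose that some factor $L$ is wild}, so that $e\ge p\ge5$. The errors $\chi(x)$ and $\chi(1-x)$ lie in $pe\Z_p\subseteq pI_1$, and we remove them by moving the component in $L$. If $D_L$ is not scalar, use Lemma~\ref{lem:free}. Otherwise let $b$ be the first jump. If $b\ge3$, use the last statement of Lemma~\ref{lem:ball}. If $b\le2$, moving $z_L$ by an element of $\fm^{b+1}$ keeps the errors in $pI_1$, so we may assume that $j=v(z_L)\le b+1<e$. The second jump is at least $\min(5b,b+5)=2b+3$. Thus $I_{2j+1}\supseteq pI_1$, and Lemma~\ref{lem:ball} applies.

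\emph{Suppose from now on that $A$ is tame.} Let $\cO_0\subseteq\cO_A$ be the maximal unramified subring and $R=\cO_0/p\cO_0$. Let $\tr\colon R\to\F_p$ be the reduction of $\Tr_{A/\Q_p}$. By tameness, the form $\tr(yy')$ is nondegenerate. If $D$ is not scalar, the logarithmic differentials $h\mapsto\tr(h/x)$ and $h\mapsto\tr(h/(x-1))$ of the two norms are independent, and Hensel's lemma gives a solution in $D\cap\cO_0$.

Let $D$ be scalar. If some factor has $e\ge3$, Lemma~\ref{lem:ball} finishes the proof, so assume that all factors have $e\le2$. A factor with $e=2$ has $I_2\times I_3=\Z_p\times p\Z_p$. By Lemma~\ref{lem:ball} with $j=1$, it is enough to find $z\notin p\cO_A$ in the radical with $F_2(z)\equiv\theta_2\pmod p$. We may therefore assume that the given $x$ lies in $a+p\cO_A$. Then $\theta_2\in p\Z_p$.

We claim that this forces $d\ge6$. Suppose $d\le5$. If $p\mid d$, then $p=d$ and $-a\equiv a-1\equiv\eps\pmod p$, which gives $(d,\eps)=(3,1)$. If $p\nmid d$, the scalar $\Tr(x)/d=(1+y)/2$ also solves \eqref{eq:main} modulo $p^2$. So modulo $p^2$ the odd part of the polynomial $(1+y)^d$ vanishes, and its even part equals $\eps(-2)^d$. If $p\mid y$, then $p^2\mid y$, and $p^2$ divides one of $7,15,17,31,33$. Otherwise, modulo $p^2$:
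\begin{itemize}
\item for $d=3$ we get $y^2\equiv-3$ and $-8\equiv8$;
\item for $d=4$ we get $y^2\equiv-1$ and $-4\equiv\pm16$;
\item for $d=5$ we get $y^4+10y^2+5\equiv0$ and $-40y^2-24\equiv\pm32$, so $5y^2\equiv1$ or $-7$, and then $176\equiv0$.
\end{itemize}
All of these are impossible, which proves the claim.

Let $\rho$ be the sum of the residue degrees of the ramified factors. The radical modulo $p\cO_A$ has dimension $\rho$ over $\F_p$, and $F_2\bmod p$ is a quadratic form on it. If $\rho\ge3$, this form has a nontrivial zero and we are done. So assume $\rho\le2$. Then $n=\dim R=d-\rho\ge4$.

Take $z=py$ with $y\in\cO_0$. The functions $F_1(py)$ and $F_2(py)/p$ are convergent power series over $\Z_p$ in the coordinates of $y$, with reductions $2\tr(y)$ and $\kappa\tr(y^2)$. (For $p=3$ this uses $Q=1-z^2$.) Their differentials are independent at any $y\in R\smallsetminus\F_p$. By Hensel's lemma it remains to solve
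\[
\tr(y)=\alpha,\qquad\tr(y^2)=\beta,\qquad y\in R\smallsetminus\F_p,
\]
where $\alpha$ and $\beta$ are the reductions of $\theta_1/2$ and $\theta_2/(p\kappa)$. A nondegenerate quadratic form over $\F_p$ represents every nonzero value if its rank is at least $2$, and has a nontrivial zero if its rank is at least $3$.

If $p\nmid d$, then $R=\F_p\oplus1^\perp$ with $\dim1^\perp\ge3$, and there is a solution. If $p\mid d$ and $\alpha\ne0$, take any $y$ of trace $\alpha$ and add a suitable scalar. If $p\mid d$ and $\alpha=0$, use the nondegenerate space $1^\perp/\F_p$ of dimension $n-2$. This dimension is at least $3$ unless $d=6$ and $p=3$. In that case $\theta_2=\chi(4)=6$, so $\beta\ne0$ and dimension $2$ suffices.
\end{proof}

Next we treat $p=3$ in full. Here $x=(1+z)/2$, and we describe all discs by the coordinate $z$. The function
\[
F(z)=\Bigl(\chi\Bigl(\frac{1+z}{1-z}\Bigr),\ \chi(1-z^2)\Bigr)
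\]
makes sense on every disc. Since $\chi(4)=d$, the norms of $x$ and $1-x$ both lie in $\{\pm1\}$ exactly when $F(z)=(0,d)$. By Lemma~\ref{lem:free}, $F$ maps a non-scalar disc of a field onto $I_1\times I_1$.

Let $\fm^\delta$ be the different of $L$. Then $\Tr(\fm^m)=3^{\lfloor(m+\delta)/e\rfloor}\Z_3$, and $e\le\delta\le e-1+v(e)$ if $L$ is wild \cite[Chapter~III]{serre}. Since $\log U^m=\fm^m$ for $m>e/2$,
\begin{equation}\label{eq:diff}
I_m=3^{\lfloor(m+\delta)/e\rfloor-1}\Z_3\qquad\text{for }m>e/2.
\end{equation}

\begin{lemma}\label{lem:special}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $B$ be special. Every factor of $B$ has $I_1=\Z_3$, and $T(B)$ is the set of $t\in\F_3$ such that $F(z)\in3\Z_3\times(3t+9\Z_3)$ for some $z$ in the scalar disc of $B$.
\item If $L$ is a ramified cubic field with square discriminant, then $(0,3)\in F(\fm)$.
\end{enumerate}
\end{lemma}

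\begin{proof}
The value $t=0$ always occurs, at $z=0$.

Let $z$ lie in the scalar disc of a cubic algebra, with $F(z)\in3\Z_3\times(3t+9\Z_3)$ and $t\in\{0,\pm1\}$. Its characteristic polynomial $Z^3-s_1Z^2+s_2Z-s_3$ has $s_i\in3\Z_3$. From $\Nm(1\pm z)=1+s_2\pm(s_1+s_3)$ we get $s_1+s_3\equiv0\pmod9$ and $s_2\equiv-9t\pmod{27}$. Consider the discriminant
\[
\Delta=s_1^2s_2^2-4s_2^3-4s_1^3s_3+18s_1s_2s_3-27s_3^2.
\]
If $9\nmid s_3$, then $\Delta\equiv4s_1^4\pmod{3^5}$ is a nonzero square. If $9\mid s_3$, then $\Delta\equiv3^6t\pmod{3^7}$. So for a special cubic algebra $B$, only values $t\in T(B)$ occur.

For $\Q_3\times\Q_9$, the element $z=(0,3\sqrt{-1})$ gives $t=-1$. A ramified cubic field whose discriminant has even valuation has $\delta=4$, so $I_2=I_4=3\Z_3$ and $I_5=9\Z_3$. Any $z$ with $v(z)=2$ then has $t\ne0$ and $9\mid s_3$. Thus $t=1$ if the discriminant is a square, and $t=-1$ otherwise. Lemma~\ref{lem:ball} gives $F(z+\fm^3)=3\Z_3\times(3t+9\Z_3)$. This proves (b), and the description of $T(B)$ for cubic $B$. Tame fields have $I_1=\Z_3$. So do non-Galois cubic fields, whose norm maps are surjective by local class field theory.

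For a special sextic field, \eqref{eq:diff} gives $I_6=3\Z_3$ and $I_7=I_9=9\Z_3$. Since $U^6=(U^2)^3U^7$ and $(U^3)^3\subseteq U^9$, we get $I_2=\Z_3$ and $I_3=3\Z_3$. So $F_2(z)$ is a unit if $v(z)=1$, and $F_1(z)$ is a unit if $v(z)=2$. If $v(z)\ge3$, then $F_1(z)\in3\Z_3$ and $z\equiv0$ or $\pm\sqrt3\pmod{\fm^4}$. Accordingly $1-z^2\equiv1$ or $-2\pmod{\fm^7}$. As $\chi(-2)=3$, the values of $t$ are $0$ and $1$.
\end{proof}

\begin{lemma}\label{lem:wild}
Let $L/\Q_3$ be wildly ramified of degree $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $I_1=\Z_3$, then $F(\fm)\supseteq\Z_3^\times\times3\Z_3$.
\item If $L$ is not special, then $F$ takes the value $(0,n)$ on every disc of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $n=\chi(4)\in I_e\subseteq I_3$. By Lemmas~\ref{lem:free} and~\ref{lem:ball}, we may assume that the disc is $\fm$ and the first jump is $b\le2$. Then $I_{2b+1}=I_{b+1}=3I_1$ by \eqref{eq:jumps}. For $v(z)=b$, Lemma~\ref{lem:ball} gives
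\[
F(z+\fm^{b+1})=(\chi(1+2z)+3I_1)\times3I_1.
\]
The map $z\mapsto\chi(1+2z)$ induces a surjective linear map $\fm^b/\fm^{b+1}\to I_1/3I_1$. This proves (a). It also proves (b) when $k\ne\F_3$, since the map then has a nonzero kernel.

Let $k=\F_3$. The case $e=3$ is Lemma~\ref{lem:special}(b), so let $e\ge6$. Suppose that $2j\le e$ and that neither $j$ nor $2j$ is a jump. Then Lemma~\ref{lem:ball} gives $F(\fm)\supseteq I_j\times I_{2j}\ni(0,n)$. By \eqref{eq:jumps}, the following choices work. For $b=1$, take $j=2$ if $4$ is not a jump, and $j=3$ if it is. For $b=2$, take $j=3$ if $6$ is not a jump, and $j=4$ if it is and $e\ge9$.

In the remaining case $e=6$, and both $2$ and $6$ are jumps. Then $I_7\subseteq9\Z_3$, so $\delta=11$ by \eqref{eq:diff}. The maximal tame subfield of $L$ is a ramified quadratic field. Since $L$ is not special, it is $\Q_3(\sqrt{-3})$, and $F(\sqrt{-3})=(0,6)$.
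\end{proof}

Write $A=B\times C$ as in Theorem~\ref{thm:three}, so that the factors of $B$ are those with $I_1=\Z_3$. For a disc $D_L$, let $T_3(D_L)$ be the set of values of $F_2$ modulo $3$ on $D_L$. If $L$ is a factor of $C$, let $T_9(D_L)$ be the set of values of $F_2/3$ modulo $3$.

\begin{proposition}\label{prop:three}
The equation $F(z)=(0,d)$ has a solution in a disc $D$ of $A$ unless one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d\notin\sum_LT_3(D_L)$, summed over the factors of $A$;
\item $B$ is special, the disc $D_B$ is scalar, and $d/3\notin T(B)+\sum_LT_9(D_L)$, summed over the factors of $C$.
\end{enumerate}
In these two cases it has no solution modulo $9$ in $D$.
\end{proposition}

\begin{proof}
The last sentence follows from the definitions and Lemma~\ref{lem:special}(a), because the factors of $C$ contribute multiples of $3$ to $F$.

For the rest, we first note that if $z\in D_L$ gives a nonzero element of $T_q(D_L)$, then
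\begin{equation}\label{eq:star}
F(D_L)\supseteq F(z)+\tfrac q3(\Z_3\times3\Z_3).
\end{equation}
Indeed $I_1=\frac q3\Z_3$, so this is clear if $D_L$ is not scalar or the first jump is at least $3$. Otherwise the first jump must be $2$ and $v(z)=1$, and Lemma~\ref{lem:ball} applies.

If $3\nmid d$ and (a) fails, write $d=\sum t_L$ with $t_L\in T_3(D_L)$. Some $t_L$ is nonzero, and \eqref{eq:star} gives a solution. So let $3\mid d$. The degree $d_B$ of $B$ is then divisible by $3$.

\emph{Suppose that $B$ is special, $D_B$ is scalar, and \textup{(b)} fails.} Write $d/3=t_B+\sum t_L$ accordingly, and choose $z\in D$ realizing these values. The error $F(z)-(0,d)$ lies in $3\Z_3\times9\Z_3$. If some $t_L$ is nonzero, \eqref{eq:star} removes it. Otherwise $d/3\in T(B)$, whereas $d_B/3\notin T(B)$. So some factor $L$ of $C$ has degree $n$ not divisible by $9$. Since $n\in I_3$, this factor has $I_1=I_3=3\Z_3$ and $F(D_L)=3\Z_3\times3\Z_3$. Again the error can be removed.

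\emph{Suppose that $B$ is not special or $D_B$ is not scalar.} The factors of $C$ are wild, and by Lemma~\ref{lem:special}(a) they are not special. By Lemma~\ref{lem:wild}(b) it suffices to solve $F(z)=(0,d_B)$ in $D_B$. There is nothing to do if $d_B=0$. If some factor of $B$ has a non-scalar disc, then $F(D_B)=\Z_3^2$. So assume that $D_B$ is scalar and $B$ is not special. There are four cases.
\begin{itemize}
\item If $B$ is tame and $d_B\ge6$, then $z=0$ solves \eqref{eq:main} in $B$ modulo $9$ with $\eps=1$. Apply Proposition~\ref{prop:lift}.
\item If $B$ is tame and $d_B=3$, then $B$ is $\Q_3^3$ or the unramified cubic field. Take $z$ with characteristic polynomial $Z^3-sZ^2-9Z+s$, where $s=0$ or $s=27$ respectively.
\item If $B$ is a wild field, apply Lemma~\ref{lem:wild}(b).
\item Otherwise $B$ has a wild factor $L$ and a second factor $L'$. A suitable $z'\in L'$, with valuation equal to the first jump of $L'$, has $F(z')\in\Z_3^\times\times3\Z_3$. Put $0$ in any further factors, and apply Lemma~\ref{lem:wild}(a) to $L$.\qedhere
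\end{itemize}
\end{proof}

For unramified algebras we need to solve the equations over a finite field.

\begin{lemma}\label{lem:finite}
Let $p$ be any prime and $R$ an \'etale $\F_p$-algebra of degree $d\ge4$. Then $\Nm(-x)=\Nm(x-1)=\eps$ has a solution in $R\smallsetminus\F_p$, except possibly when $R$ has a factor $\F_2$, or $R=\F_3^d$, or $\eps=1$ and $R$ is one of $\F_3^{d-2}\times\F_9$, $\F_5^4$, $\F_5^5$.
\end{lemma}

\begin{proof}
For $p=2$, take any $x$ with no component in $\F_2$. Let $p$ be odd and $R=\prod_{i=1}^g\F_{p^{f_i}}$. For characters $\psi_1,\psi_2$ of $\F_p^\times$, put
\[
J_f=\sum_{x\in\F_{p^f}\smallsetminus\{0,1\}}\psi_1(\Nm x)\psi_2(\Nm(1-x)).
\]
Unless both characters are trivial, $-J_f=(-J_1)^f$. This is immediate if one of $\psi_1,\psi_2,\psi_1\psi_2$ is trivial, and otherwise follows from the Hasse--Davenport relation \cite[Chapter~11]{IR}. By orthogonality, the number $\nu(R)$ of solutions in $R$ satisfies
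\[
(p-1)^2\nu(R)=\prod_{i=1}^g(p^{f_i}-2)+(-1)^gW,
\]
where $W$ depends only on $p$, $d$ and $\eps$. Splitting an $f_i$ into two parts strictly decreases the product. Hence any $R$ other than $R_0=\F_p^d$ and $R_1=\F_p^{d-2}\times\F_{p^2}$ has strictly more solutions than one of these two. The number of scalar solutions is the same for all $R$. So only $R_0$ and $R_1$ need to be considered.

With $x=(1+z)/2$ and $\gamma=\eps(-2)^d$, the equations read $\Nm(1+z)=\Nm(1-z)=\gamma$. Try $z$ with characteristic polynomial $Z^{d-4}(Z^2-s)(Z^2-s')$. We need
\[
(1-s)(1-s')=\gamma,\qquad(s,s')\ne(0,0).
\]
Here $s$ must be a square, possibly zero. For $R_0$ so must $s'$, while for $R_1$ we need $s'$ to be zero or a nonsquare.

Consider $R_1$. The expressions $1-s$ and $\gamma/(1-s')$ take $(p-1)/2$ and $(p+1)/2$ nonzero values, so they share a value. This settles $\gamma\ne1$. For $\gamma=1$ and $p\ge5$, take a nonzero square $s$ with $s-1$ a nonsquare, and $s'=s/(s-1)$. Such an $s$ exists, for otherwise the nonzero squares would be $1,\dots,(p-1)/2$, a list that contains $2$ but not $1/2$.

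Consider $R_0$. For $\gamma=1$ and $p\ge7$, take $s=25/9$ and $s'=25/16$. For $\gamma\ne1$, Hasse's bound shows that the number of solutions of $(1-y^2)(1-y'^2)=\gamma$ is
\[
p-3+\sum_{c\in\F_p}\left(\frac{c(1-c)(c-\gamma)}p\right)\ge p-3-2\sqrt p,
\]
which is positive for $p\ge11$. For $p=7$, products of two of the values $1-s=1,4,6$ give every $\gamma\ne5$, and $z=(3,3,5,0,\dots,0)$ gives $\gamma=5$. For $p=5$, write $\gamma=2^i$ with $1\le i\le4$, and let $z$ consist of $i$ pairs $(2,-2)$ followed by zeros. We have $2i\le d$ unless $(d,\eps)$ is $(4,1)$, $(5,1)$ or $(6,-1)$. In the last case take $z=(2,2,2,2,0,0)$.
\end{proof}

As in the proof of Proposition~\ref{prop:lift}, the differentials of the two norms are independent at any solution in $R\smallsetminus\F_p$, also for $p=2$. So each such solution lifts to a solution of \eqref{eq:main} in the unramified algebra with residue ring $R$.

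\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Necessity.} An exceptional unit gives three units with sum zero. Two of them have the same norm. Dividing by the third, we obtain $x\in E_K$ with $\Nm(-x)=\Nm(x-1)=\eps$, which gives (i). If $r_1=0$, norms are positive. If $r_1=1$, the real images of $-x$ and $x-1$ both have sign $\eps$ and add up to $-1$. This gives (ii). If $(d,\eps)=(3,1)$, the minimal polynomial of $2x-1$ has the form $Z^3-sZ^2-9Z+s$, with discriminant $4(s^2+27)^2$. This gives (iii).

\emph{Local solutions.} Conversely, assume (i)--(iii). We first show that \eqref{eq:main} has a non-scalar solution in each $A_p$.

If $(d,\eps)=(3,1)$, then $A_p$ is $\Q_p^3$ or a cyclic cubic field. In the first case $p$ is odd by (i), and we take $x=(-1,2,1/2)$. In the second we take $x=-\sigma(w)/w$, where $\sigma$ generates the Galois group and $w\neq 0$ has trace zero and is not an eigenvector of $\sigma$.

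Let $(d,\eps)\ne(3,1)$. For $p=2$, apply Lemma~\ref{lem:free} to any factor with $m=2e$, noting that $1+4e\Z_2\subseteq\Nm(U^{2e})\subseteq1+4\Z_2$. For odd $p$, Proposition~\ref{prop:lift} applies unless $p=3$ and $A_3$ is wild. In that case (i) holds modulo $27$, and Proposition~\ref{prop:three} gives an exact solution in the same disc. It is non-scalar because the only roots of unity in $\Q_3$ are $\pm1$.

If $d\ge4$, enlarge $S$ by one prime $p\ge7$ for each partition of $d$, and let $A_p$ be the unramified algebra of that type. By Lemma~\ref{lem:finite}, these algebras also have non-scalar solutions.

\emph{The signature.} Let $\cG$ be the space of monic polynomials $g$ of degree $d$ with $g(0)=\eps$ and $g(1)=(-1)^d\eps$. It is an affine space of dimension $d-2$ over $\Z$. Put
\[
(i,j,l)=(1,1,1),\ (1,1,2),\ (1,2,2),\ (2,2,2)
\]
for $r_1\ge3$, $r_1=2$, $r_1=1$, $r_1=0$ respectively. Since $r_1+r_2\ge3$, there is a monic separable $h\in\Z[X]$ of degree $d-i-j-l$ with $h(0)h(1)\ne0$ and exactly $\max(r_1-3,0)$ real roots. For any $g_0\in\cG(\Z)$, consider
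\[
g_t=g_0+tX^i(X-1)^jh\in\cG.
\]
As $t\to+\infty$, one root of $g_t$ tends to each root of $h$, and it is eventually real exactly when its limit is. The other roots form clusters of sizes $i$, $j$, $l$ tending to $0$, $1$, $\infty$. A cluster of size one is real. Clusters of size two satisfy
\[
X^2\sim-\frac{\eps}{th(0)},\qquad(X-1)^2\sim-\frac{(-1)^d\eps}{th(1)},\qquad X^2\sim-t
\]
respectively. Whenever such a cluster occurs, $h$ is positive on $\mathbb R$ and the right side is negative by (ii). So for large $t$, the polynomial $g_t$ is separable and has exactly $r_1$ real roots.

\emph{Gluing.} At a non-scalar solution $x\in\cO_{A_p}$, the elements $1/x$ and $1/(x-1)$ are independent over $\Q_p$. So the solutions near $x$ form a $p$-adic manifold of dimension $d-2$. The characteristic polynomial maps the variety defined by \eqref{eq:main} to $\cG$ with finite geometric fibres, and we have just seen that the discriminant is not identically zero on $\cG$. Hence the solutions with inseparable characteristic polynomial lie on a variety of dimension less than $d-2$. So some solution has a separable characteristic polynomial $g^{(p)}\in\cG(\Z_p)$, and then $\Q_p[X]/(g^{(p)})\cong A_p$.

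By the Chinese remainder theorem and Krasner's lemma, there are $g_0\in\cG(\Z)$ and $M\ge1$ such that $\Q_p[X]/(g_t)\cong A_p$ for all $p\in S$ and $t\in M\Z$. If $d\ge4$, the added primes show that the Galois group of $g_t$ meets every conjugacy class of $S_d$, so it is $S_d$. If $d=3$, then $g_t$ is irreducible, since an integer root $m$ would have $m\mid1$ and $m-1\mid1$. For large $t\in M\Z$, a root of $g_t$ is therefore an exceptional unit generating a field that satisfies the local condition. Each $E_K$ is finite, so infinitely many fields arise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For $d\le2$, the algebras $\Q_3$, $\Q_3^2$ and $\Q_3(\sqrt3)$ satisfy (a), and the argument below shows that they admit no exceptional units. The other two algebras satisfy neither (a) nor (b). They come from $\Q(\sqrt{-3})$ and $\Q(\sqrt5)$, which have exceptional units.

In any degree, $T_q(L)$ is the union of the sets $T_q(D_L)$ over the discs of $L$. Indeed, all of these sets are $\{0\}$ if $c_q(L)=1$. If $c_q(L)\ge2$ and $f\ge2$, a non-scalar disc gives $\F_3$. If $f=1$, the only disc is $\fm$. The claim is then immediate for $c_q(L)\le3$, and follows from Lemma~\ref{lem:ball} for $c_q(L)\ge4$. Moreover, a special algebra has a non-scalar disc exactly when it is unramified. So by Proposition~\ref{prop:three}, (a) or (b) holds exactly when there is no $x\in\cO_A$ with $\Nm x,\Nm(1-x)\in\{\pm1\}$. In that case $E_K=\emptyset$.

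If such an $x$ exists and $d\ge3$, normalize it as in the proof of Theorem~\ref{thm:main} to get a solution of \eqref{eq:main}. Condition (iii) holds because $4(s^2+27)^2\ne0$ for $s\in\Q_3$. Now apply Theorem~\ref{thm:main} with $S=\{3\}$ and signature $(d,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unram}]
Case (a) is the trivial obstruction. Otherwise let $x=(1+z)/2\in E_K$ satisfy \eqref{eq:main}. If $A_3=\Q_3^d$, then $z\equiv0\pmod3$, so $\eps=1$ and $r_1\ne1$. If $A_3=\Q_3^{d-2}\times\Q_9$ and $r_1=0$, then $\eps=1$. The image of $z$ in $\F_9$ then has trace and norm zero, so again $z\equiv0\pmod3$. In both cases $4^d=\Nm(1-z^2)\equiv1\pmod9$, so $3\mid d$. Thus (b) and (c) force $E_K=\emptyset$.

Suppose that none of (a)--(c) holds. If $r_1=0$, or if $3\in S$ and $A_3=\Q_3^d$, then $d\ge6$ and we take $\eps=1$. Otherwise take $\eps=-1$. Condition (ii) of Theorem~\ref{thm:main} holds. Lemma~\ref{lem:finite} gives (i), except possibly at $p=3$ when $\eps=1$ and $3\mid d$. There $x=1/2$ is a solution modulo $9$.
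\end{proof}

\begin{remark}
The idea of comparing the two norms modulo $9$ is Triantafillou's, and a version using traces appears in \cite{FKS}. He was led to it by the embedding of $\mathbb P^1\smallsetminus\{0,1,\infty\}$ in its generalized Jacobian $\mathbb G_m^2$. In that language, the pair of norms is the sum of the conjugates of a point, and it must be one of the four points of $\mathbb G_m^2(\Z)$. Theorem~\ref{thm:main} shows that in unit rank at least two, no finer method can give a further criterion depending only on finitely many completions. For $d=3$, the two values of $\eps$ correspond to Nagell's two families.

Our gluing step is in the spirit of Moret-Bailly's theorem \cite{MB} on integral points with prescribed splitting, in which the degree is not fixed in advance. Viray and Vogt \cite{VV} study related restrictions on the ramification of points of projective curves whose Jacobians have rank zero.
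\end{remark}

Finally, the application to polynomial cycles in \cite{triantafillou}, suggested there by Narkiewicz, also has a converse.

\begin{corollary}
Fix a local condition with $r_1+r_2\ge3$. If no sign $\eps$ satisfies \textup{(i)--(iii)}, then for every $K$ satisfying the condition, each cycle in $\cO_K$ of a polynomial in $\cO_K[X]$ has length a power of $2$. Otherwise, infinitely many such $K$ admit a cycle of length $3$.
\end{corollary}

\begin{proof}
We use the standard link between cycles and exceptional units; see \cite{NP,triantafillou}. Suppose that a cycle length has an odd prime factor $\ell$. Some iterate $\phi$ then has a cycle $a_0,\dots,a_{\ell-1}$. Since $a-b$ divides $\phi(a)-\phi(b)$, the consecutive differences are associates, and so they divide all the differences. The same argument for $\phi\circ\phi$ shows that $a_2-a_0$ divides all the differences. Hence $(a_2-a_0)/(a_1-a_0)\in E_K$. Conversely, if $x\in E_K$, Lagrange interpolation gives a polynomial over $\cO_K$ with $0\mapsto1\mapsto x\mapsto0$. Now apply Theorem~\ref{thm:main}.
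\end{proof}

\end{document}
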